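# The Klein quartic lattices by a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Deraux's theorem that the sporadic groups $\mathcal S(p,\bar\sigma_4)$ uniformize certain orbifolds built from Klein's group of order 168. Restricting a differential equation to the Klein quartic identifies its monodromy group. A maximum principle then shows that its solutions map into the ball.

## 1. The theorem

Let $G\subset SU(3)$ be Klein's simple group of order 168, which preserves the quartic
$$K:\quad x_1^3x_2+x_2^3x_3+x_3^3x_1=0 .$$
The reflection group $W=\pm G=G_{24}$ has 21 mirrors. Their union $\mathcal H\subset\mathbb P^2$ has 21 quadruple points and 28 triple points. These map to two points $s_4,s_3$ of $X=\mathbb P^2/G=\mathbb P(2,3,7)$.

Let $\widehat Y$ be the blow-up of $\mathbb P^2$ at the quadruple points, and $\widehat Z$ the blow-up at all 49 points. Put $Y=\widehat Y/G$ and $Z=\widehat Z/G$. Write $M$ for the image of the mirrors, and $E$, $F$ for the exceptional curves over $s_4$, $s_3$. Define the surfaces $X_p$ and their branching orders as follows.

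| $p$ | 3 | 4 | 5 | 6 | 8 | 12 | $\infty$ |
|---|---|---|---|---|---|---|---|
| $X_p$ | $X$ | $X\setminus\{s_4\}$ | $Y$ | $Y\setminus\{s_3\}$ | $Z$ | $Z$ | $Z\setminus M$ |
| order along $M$ | 3 | 4 | 5 | 6 | 8 | 12 | |
| order along $E$ | | | 10 | 6 | 4 | 3 | 2 |
| order along $F$ | | | | | 8 | 4 | 2 |

Throughout, $p$ is one of these seven values, and $1/\infty=0$. Put $u=e^{2\pi i/3p}$ and $\tau=\bar\sigma_4=-(1+i\sqrt7)/2$. The group $\Gamma_p=\mathcal S(p,\bar\sigma_4)$ is generated in $PGL_3(\mathbb C)$ by the following matrices [DPP3, §3.1]:
$$R=\begin{pmatrix}u^2&\tau&-u\bar\tau\\0&\bar u&0\\0&0&\bar u\end{pmatrix},\qquad J=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix}.\tag{1}$$
They preserve a Hermitian form $h$ of signature $(2,1)$, written down in §2. Let $\mathbb B\subset\mathbb P^2$ be the ball of $h$-negative lines.

**Theorem** (Deraux [D, Theorems 1–3]).

**(a)** *The group $\Gamma_p$ is a lattice in $PU(2,1)$. The quotient $\Gamma_p\backslash\mathbb B$ is isomorphic to $X_p$ as a normal complex space, and the branch divisor of the quotient map is given by the table. The quotient is compact for $p=3,5,8,12$ and has exactly one cusp for $p=4,6,\infty$.*

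**(b)** *For $p=4,5,6,8,12$, the lattices $\Gamma_p$ are non-arithmetic, pairwise incommensurable, and not commensurable to any Deligne–Mostow lattice.*

### Previous proofs

Deraux, Parker and Paupert [DPP2] proved the lattice property for finite $p$ using computer-certified fundamental domains. They also proved (b), building on Paupert [Pau].

Deraux [D] uniformizes $X_p$ using the Kobayashi–Nakamura–Sakai theorem [KNS], which rests on the existence of Kähler–Einstein metrics. This requires checking log canonicity, ampleness and $c_1^2=3c_2$. The cases $p=4,6,8,\infty$ go back to Barthel, Hirzebruch and Höfer [BHH]. The uniformization is also a special case of the much more general theory of Couwenberg, Heckman and Looijenga [CHL]. They reach the hyperbolic case by deforming a connection through the elliptic and parabolic cases.

To identify the uniformizing group with $\Gamma_p$, Deraux uses three further results: Naruki's presentation of the fundamental group of the discriminant complement, the Parker–Paupert classification of sporadic groups, and the non-discreteness theorems of [DPP1].

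### What is new

The theorem is Deraux's, and the connection we start from is that of [CHL]. The contribution is the proof, which rests on two observations.

1. **The Klein quartic carries all the monodromy (§4).** Its quotient by $G$ has three branch points. The eigenvalues at these points force the matrices (1), and so provide the invariant Hermitian form. This replaces the presentation, the classification and the non-discreteness theorems.
2. **A rescaled solution vanishes at the boundary (§5).** Its Hermitian square cannot have a positive maximum, so the solution maps into the ball. This replaces the Kähler–Einstein theorem and its numerical hypotheses in [D], and the deformation argument in [CHL].

All seven values of $p$ are treated together, without machine computation. No result of [D], [CHL], [BHH], [KNS] or [DPP1–3] is used.

## 2. Preliminaries

Besides basic complex analysis and topology, part (a) uses the following classical results.

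* **Klein's group** [K1, E]. The quotient $K/G$ is a sphere with three branch points, of orders $2,3,7$. The only non-identity elements of $G$ with a repeated eigenvalue are its 21 involutions. They are conjugate, and their negatives are the reflections of $W$. The stabilizer of a $k$-fold point of $\mathcal H$ acts on the tangent plane as the dihedral reflection group of order $2k$.
* **Kleinian singularities** [K2]. If $k,p\ge3$ and $1/k+1/p>1/2$, the surface $v_3^p=v_2^2-v_1^k$ is the quotient of $\mathbb C^2$ by a finite subgroup of $SU(2)$. These are the singularities $D_4,E_6,E_8$.
* **Zariski's theorem** [Z]. The fundamental group of the complement of a plane curve is generated by loops in a general line.
* **The Frobenius method** [CL, Ch. 4]. Suppose $A(z,t)$ is holomorphic and no two eigenvalues of $A(0,t)$ differ by a nonzero integer. Then $z\partial_z\eta=\eta A$ has a solution $z^{A(0,t)}P(z,t)$, with $P$ holomorphic and $P(0,t)=I$.
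* **Complete orbifolds** [T, Ch. 13], [MM]. A connected, metrically complete orbifold modelled on $(PU(2,1),\mathbb B)$ has discrete holonomy group $\Gamma$ and is isomorphic to $\Gamma\backslash\mathbb B$.

### The Hermitian form

Put $\theta=\pi/p$ and $b=-ie^{-i\theta/3}\tau$. Let $h(x,y)=y^*hx$, where
$$h=\begin{pmatrix}2\sin\theta&b&\bar b\\ \bar b&2\sin\theta&b\\ b&\bar b&2\sin\theta\end{pmatrix}.$$
Clearly $J$ preserves $h$. So does $R$, because
$$uRx=x+\mu\,h(x,e_1)e_1,\qquad \mu=ie^{i\theta},\qquad \mu+\bar\mu+|\mu|^2h(e_1,e_1)=0.$$
From $|\tau|^2=2$ and $\tau^3=(5+i\sqrt7)/2$ we get
$$\det h=\sin\theta\,(8\sin^2\theta-7)-\sqrt7\cos\theta .$$
This is negative for $0\le\theta\le\pi/3$. Since $\operatorname{tr}h\ge0$, the form has two positive eigenvalues and one negative eigenvalue.

### Boundary curves

Put $U=\mathbb P^2\setminus\mathcal H$ and $\kappa=1-2/p\in[1/3,1]$. Let $L\subset\mathbb C^3$ be either a mirror or a line representing a multiple point of $\mathcal H$. It determines a *boundary curve* $C_L\subset\widehat Z$, which is a strict transform or an exceptional curve. These curves form the normal crossing divisor $\widehat Z\setminus U$. At each crossing, one strict transform meets one exceptional curve.

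Let $r$ be the codimension of $L$, let $k$ be the number of mirrors containing $L$, and let $\pi_L$ be the orthogonal projection onto $L^\perp$. With $H$ ranging over mirrors, Schur's lemma and a comparison of traces give
$$\sum_{H\supset L}\pi_H=\frac kr\,\pi_L,\qquad \sum_H\pi_H=7I.\tag{2}$$

Let $\delta_s=I+(s-1)\pi_L$, and let $m$ be the ramification index of $\widehat Z\to Z$ along $C_L$. For $k=1,4$ we have $m=2$, the ramification being due to $\delta_{-1}\in W$. For $k=3$ we have $m=1$. Define the *exponent* $\alpha$ of $C_L$ by $m\alpha=1-k\kappa/r$.

| image of $C_L$ | $k$ | $r$ | $m$ | $\alpha$ |
|---|---|---|---|---|
| $M$ | 1 | 1 | 2 | $1/p$ |
| $E$ | 4 | 2 | 2 | $2/p-1/2$ |
| $F$ | 3 | 2 | 1 | $3/p-1/2$ |

In every case $|\alpha|<1$. The table in §1 amounts to the following rule.

> To obtain $X_p$ from $Z$, delete any curve of exponent $0$, and contract $E$ or $F$ if its exponent is positive. Each remaining curve has branching order $1/|\alpha|$.

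## 3. The differential equation

For each mirror $H$, choose a unit normal $n_H$ and write $\pi_Hx=\ell_H(x)n_H$. The product $\Delta=\prod_H\ell_H$ is $G$-invariant, since $G$ has no nontrivial characters. On $\{\Delta\ne0\}\subset\mathbb C^3$, consider the Dunkl system
$$d\Psi=-\Psi\Omega,\qquad \Omega=\kappa\sum_H\pi_H\frac{d\ell_H}{\ell_H}.$$

This system is integrable. Indeed, $d\Omega=0$ and $\Omega\wedge\Omega=\sum_L\Omega_L\wedge\Omega_L$, where $L$ has codimension 2 and $\Omega_L$ is the partial sum over $H\supset L$. Each summand is a 2-form on the plane $\mathbb C^3/L$. By (2), its contraction with the Euler field is $\frac{k\kappa}2[\pi_L,\Omega_L]=0$, so it vanishes.

Let $\Psi$ be an invertible, multivalued matrix solution, and put $f(x)=\Psi(x)x$. Since $\Omega x=\kappa\sum n_H\,d\ell_H=7\kappa\,dx$, we have
$$df=(1-7\kappa)\Psi\,dx .$$
Thus $f$ is homogeneous of degree $1-7\kappa\neq0$. Also $\det\Psi$ is a constant multiple of $\Delta^{-\kappa}$. Hence, for any local parametrization $x=x(s,t)$,
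$$\det(f,\partial_sf,\partial_tf)=\text{const}\cdot\Delta(x)^{-\kappa}\det(x,\partial_sx,\partial_tx),\tag{3}$$
with a nonzero constant.

For $g\in W$ we have $g^*\Omega=g\Omega g^{-1}$. Continuation along a path from $x$ to $gx$ therefore gives a constant matrix $T$ such that
$$\Psi(gx)g=T\Psi(x),\qquad f(gx)=Tf(x).\tag{4}$$

Now rescale $f$ to degree zero:
$$\Phi=\Delta^cf,\qquad c=\frac{7\kappa-1}{21}>0 .$$
Then $\Phi$ is a holomorphic map from the universal cover $\widetilde U$ of $U$ to $\mathbb C^3\setminus\{0\}$. By (3), its projectivization $[\Phi]=[f]$ is a local biholomorphism to $\mathbb P^2$.

Let $\Pi$ be the orbifold fundamental group of $U/G$, that is, the group of all lifts of elements of $G$ to $\widetilde U$. By (4), there is a representation $\rho:\Pi\to GL_3(\mathbb C)$ with
$$\Phi\circ\gamma=\rho(\gamma)\Phi .$$

### Behaviour at the boundary

Consider a point of $C_L$ that is not a crossing. In suitable orthonormal coordinates on $\mathbb C^3$, a chart of $\widehat Z$ at this point is $x=\delta_sy(t)$, where
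$$x=(1,t,s)\ \text{ if }L=\{x_3=0\},\qquad x=(1,s,st)\ \text{ if }L=\mathbb Ce_1 .$$
Here $C_L=\{s=0\}$, and $t$ ranges over a small disc. Put $z=s^m$. We write $\asymp$ for equality up to a factor bounded above and below by positive constants.

**Lemma 1.** *In this chart, each branch of $f$ has the form $z^N\phi(z,t)$, with $\phi$ holomorphic. The matrix $N$ is constant and satisfies*
$$N^2=\alpha N,\qquad \operatorname{tr}N=r\alpha,\qquad 1\le\operatorname{rank}N\le r .$$
*Moreover,*
$$|\det(f,z\partial_zf,\partial_tf)|\asymp|z|^{r\alpha}.\tag{5}$$

The relation $N^2=\alpha N$ gives
$$z^N=I+\frac{z^\alpha-1}{\alpha}N,\tag{6}$$
where the fraction means $\log z$ if $\alpha=0$.

*Proof.* In (3), the right side has modulus $\asymp|s|^{-k\kappa+r-1}=|s|^{rm\alpha-1}$. This proves (5).

Put $\eta=\Psi(x)\delta_s$, so that $f=\eta y$. Using (2), we find $s\partial_s\eta=\eta A$, where
$$A=m\alpha\,\pi_L-\kappa\sum_{H\not\supset L}\frac{\ell_H(\pi_Ly)}{\ell_H(x)}\,(s\delta_s^{-1})\,\pi_H\,\delta_s .$$
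Since $s\delta_s^{-1}=\pi_L+s(I-\pi_L)$, the matrix $A$ is holomorphic at $s=0$. Its value there is $mA_0$, where $A_0$ has the form
$$A_0=\alpha\pi_L+\pi_LB(t)(I-\pi_L).$$
Thus $A_0^2=\alpha A_0$, $\operatorname{tr}A_0=r\alpha$ and $\operatorname{rank}A_0\le r$.

One turn around $z=0$ multiplies $\eta$ on the left by a constant matrix $T$. This is (4), with $g=\delta_{-1}$ if $m=2$ and $g=I$ if $m=1$. So $A$ is a holomorphic function of $(z,t)$, and $z\partial_z\eta=\eta A/m$.

Since $|\alpha|<1$, the Frobenius method gives $\eta=S(t)z^{A_0}P(z,t)$, with $S$ holomorphic and invertible. Take $N=SA_0S^{-1}$ and $\phi=SPy$. By (6), $T=e^{2\pi iN}=I+\lambda N$ for a constant $\lambda\neq0$. Hence $N$ does not depend on $t$.

Finally, if $N=0$, then $\alpha=0$ and $f$ is holomorphic at $z=0$. This contradicts (5). ∎

At a crossing, use the chart $x=(1,s,ss')$, with $z=s^m$ and $z'=s'^2$. The monodromies $T,T'$ around $z=0$ and $z'=0$ commute, hence so do the corresponding matrices $N,N'$. The function $z^{-N}z'^{-N'}f$ of $(z,z')$ is single-valued. By Lemma 1 it is holomorphic away from the origin, and by Hartogs' theorem it extends to the origin. Therefore
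$$f=z^Nz'^{N'}\phi(z,z'),\qquad\phi\text{ holomorphic}.\tag{7}$$

## 4. The monodromy, read off from the Klein quartic

Point stabilizers on $K$ are cyclic and act faithfully on the tangent line. So $K$ misses the multiple points of $\mathcal H$, whose stabilizers are dihedral. It is also transverse to each mirror, since the corresponding involution acts trivially on the mirror and by $-1$ on the tangent line of $K$.

The set $K\cap\mathcal H$ is nonempty and $G$-invariant, and its points have stabilizers of even order. It is therefore the fibre over the branch point of order 2. Thus $(K\cap U)/G$ is a sphere with one puncture and two cone points, of orders 3 and 7.

**Lemma 2.** *The map $\pi_1(K\cap U)\to\pi_1(U)$ is onto.*

*Proof.* The smooth quartics $K'$ that miss the multiple points and are transverse to the mirrors form a connected, Zariski open family. By Ehresmann's theorem, the curves $K'\cap U$ form a locally trivial bundle over this family. So it suffices to prove surjectivity for one member.

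By Zariski's theorem, finitely many loops in a general line $\{l=0\}$ generate $\pi_1(U)$. Choose a cubic form $q$ that does not vanish on these loops. They then lie in the smooth part of $\{lq=0\}$, so they can be pushed into every sufficiently close quartic. Some such quartic belongs to our family. ∎

**Proposition 3.** *In a suitable basis, $\rho(\Pi)$ preserves $h$, and its image in $PGL_3(\mathbb C)$ is $\Gamma_p$.*

*Proof.* By Lemma 2, $\Pi$ is a quotient of the orbifold fundamental group of $(K\cap U)/G$. It is therefore generated by positive turns $\gamma_\infty,\gamma_3,\gamma_7$ about the puncture and the two cone points, with
$$\gamma_\infty\gamma_3\gamma_7=1 .$$

*The puncture.* Apply Lemma 1 to a mirror. Since $c$ is real, $\rho(\gamma_\infty)$ is a scalar of modulus one times $R'=\bar u\,e^{2\pi iN}$. The matrix $R'$ has eigenvalues $u^2,\bar u,\bar u$, and $R'-\bar uI$ has rank one.

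*The cone points.* Suppose $\gamma\in\Pi$ lifts $g\in G$ and fixes a point of $\widetilde U$. At that point, $\rho(\gamma)\Phi=\Phi$ and $\rho(\gamma)\,d\Phi=d\Phi\,dg$. So the eigenvalues of $\rho(\gamma)$ are $1$ and those of $dg$ on the tangent plane of $\mathbb P^2$. In other words, they are the eigenvalues of $g$ divided by one of them.

For $\gamma_3$, the matrix $g$ is non-scalar, of order 3 and determinant 1. So the eigenvalues of $\rho(\gamma_3)$ are the three cube roots of unity.

For $\gamma_7$, put $\zeta=e^{2\pi i/7}$. The element $\operatorname{diag}(\zeta,\zeta^4,\zeta^2)\in G$ fixes $[1:0:0]\in K$ and multiplies the local coordinate $x_3/x_1$ of $K$ by $\zeta$. It is thus the positive turn at that point. So the eigenvalues of $\rho(\gamma_\infty\gamma_3)=\rho(\gamma_7)^{-1}$ are proportional to $\zeta^6,\zeta^3,\zeta^5$. These three numbers have product $1$ and sum $\tau$.

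Since $\det(R'\rho(\gamma_3))=1$, we can multiply $\rho(\gamma_3)$ by a cube root of unity to obtain a matrix $J'$ with
$$J'^3=I,\qquad\det(\lambda I-R'J')=\lambda^3-\tau\lambda^2+\bar\tau\lambda-1.\tag{8}$$

*Rigidity.* Let $v$ span the image of $R'-\bar uI$. The span of $v,J'v,J'^2v$ is invariant under $R'$ and $J'$, and $R'$ acts on the quotient space as $\bar u$. If this quotient were nonzero, $R'J'$ would have an eigenvalue with cube $e^{-2\pi i/p}$. This is impossible, because the cubes of its eigenvalues have order 7.

So $v,J'v,J'^2v$ is a basis. In this basis $J'=J$, and $R'$ differs from $\bar uI$ only in its first row, say $(u^2,b_2,b_3)$. The characteristic polynomial of $R'J$ is then $\lambda^3-b_2\lambda^2-\bar ub_3\lambda-1$. Comparison with (8) gives $R'=R$.

Thus $\rho(\Pi)$ is generated by multiples of $R$ and $J$ by scalars of modulus one. ∎

The last step is Levelt's rigidity argument for hypergeometric groups; see [BH]. Parker [Par] observed that sporadic groups are hypergeometric. We use the basis of Proposition 3 from now on.

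## 5. The maximum principle

**Proposition 4.** *The map $[\Phi]$ takes its values in $\mathbb B$.*

*Proof.* By Proposition 3, $Q=h(\Phi,\Phi)$ is a single-valued real function on $U$. We claim that it tends to $0$ at every point of $\widehat Z\setminus U$.

We may keep the arguments of the boundary coordinates bounded. By Lemma 1, (6) and (7), each boundary curve $\{s=0\}$ through the point contributes to $\|\Phi\|=|\Delta|^c\|f\|$ a factor
$$O\big((|s|^{kc}+|s|^{kc+m\alpha})\,\big|\log|s|\big|\big).$$
We have $kc>0$, and $\alpha\ge0$ for a mirror. For an exceptional curve,
$$kc+m\alpha=1-\frac k{21}-\frac{k\kappa}6\ \ge\ 1-\frac4{21}-\frac46=\frac17 .$$
This proves the claim.

Suppose $Q$ is positive somewhere. Since $\widehat Z$ is compact, $Q$ then attains a maximum in $U$. At that point its Levi form
$$v\longmapsto h(d\Phi(v),d\Phi(v))$$
is negative semidefinite. As $d\Phi$ is injective, $h\le0$ on a two-dimensional subspace of $\mathbb C^3$. This is impossible in signature $(2,1)$.

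Hence $Q\le0$, so $[\Phi]$ maps into the closed ball. Being an open map, it maps into $\mathbb B$. ∎

## 6. Proof of part (a)

The branches of $[\Phi]$ give $U/G$ a complex hyperbolic structure with holonomy group $\Gamma_p$. We extend this structure to $X_p$ and show that it is complete. This follows the general pattern of [DM]. The Jacobian argument in Step 2 is standard and also appears in [Yu].

**Step 1: orbifold charts.** Every $q\in X_p$ has a neighbourhood $V/\Lambda$, where $V\subset\mathbb C^2$ is a small ball and $\Lambda$ is a finite unitary group, with the following property. Away from $0$, the map $V\to X_p$ is ramified only over the remaining curves among $M,E,F$, with the prescribed orders $\nu=1/|\alpha|$.

To see this, suppose first that $q$ is not the image of a contracted curve, and choose a point of $\widehat Z$ above it. If this point lies in $U$, linearize its stabilizer. Otherwise the stabilizer preserves each boundary curve through the point, so it acts diagonally in coordinates in which these curves are axes. For each such curve $\{s=0\}$, replace the coordinate $s$ by $w$, where $w^\nu=s^m$. The lifts of the stabilizer form a finite diagonal group $\Lambda$.

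Now suppose $q=s_k$ is the image of a contracted curve. The condition $\alpha>0$ says exactly that $1/k+1/p>1/2$. The dihedral invariants $v_1=y_1y_2$ and $v_2=(y_1^k+y_2^k)/2$ are coordinates at $q$, in which $M=\{v_2^2=v_1^k\}$. Use the Kleinian singularity:
$$\mathbb C^2\longrightarrow\{v_3^p=v_2^2-v_1^k\}\longrightarrow\mathbb C^2_{v_1,v_2}.$$
Away from the origin, the first map is a universal covering. The second is a cyclic cover branched to order $p$ along $M$. Its deck transformations lift, so the composite is the quotient by a finite group. Linearizing this group gives the chart.

**Step 2: extension of the structure.** Consider a point of $V\setminus\{0\}$ over a boundary curve. With $(z,t)$ as in Lemma 1 and $z=w^\nu$, the pair $(w,t)$ is a coordinate system on $V$ there. Put
$$\tilde f=f\quad\text{if }r=1,\ \alpha=1/\nu,\qquad\qquad \tilde f=wf\quad\text{if }r=2,\ \alpha=-1/\nu .$$
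By (6), $\tilde f$ is holomorphic at $w=0$. By (5), $|\det(f,\partial_wf,\partial_tf)|$ is $\asymp1$ in the first case and $\asymp|w|^{-3}$ in the second. In both cases, therefore,
$$|\det(\tilde f,\partial_w\tilde f,\partial_t\tilde f)|\asymp1 .$$
So every branch of $[\Phi]=[\tilde f]$ extends across $w=0$ as a local biholomorphism.

Since $V\setminus\{0\}$ is simply connected, each branch is single-valued on it. By Proposition 4 it takes values in $\overline{\mathbb B}\subset\mathbb C^2$, so it extends to $V$ by Hartogs' theorem. Its Jacobian cannot have an isolated zero. The extension is thus a local biholomorphism on all of $V$, and by openness it maps into $\mathbb B$.

Any two branches differ by an element of $\Gamma_p$. These charts therefore make $X_p$ a complex hyperbolic orbifold whose local groups and transition maps lie in $\Gamma_p$. Its holonomy group is exactly $\Gamma_p$, since it contains that of $U/G$.

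**Step 3: finite volume and completeness.** For $p=3,5,8,12$, the space $X_p$ is compact and there is nothing to prove. Let $p=4,6$ or $\infty$, and give $U$ the metric pulled back from $\mathbb B$.

In a coordinate bidisc of $\widehat Z$ in which the boundary curves lie in the axes, apply the Schwarz–Pick lemma to the punctured coordinate discs. For each of the two coordinates $s$, it gives
$$\|\partial/\partial s\|\le\frac{\text{const}}{|s|\,\big|\log|s|\big|}.\tag{9}$$
The square of the right side is integrable near $0$. As $\widehat Z$ is compact, $U$ has finite volume, and so does $X_p$.

Suppose $X_p$ is incomplete. Then some path of finite length eventually leaves every compact subset. Perturb it off the boundary curves and the orbifold locus, which have real codimension at least two, and lift it to $U$. The lifted path tends to the union of the boundary curves of exponent $0$. These are pairwise disjoint, so it tends to a single one, $C_L$.

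Take a tubular neighbourhood of $C_L$ in which the other boundary curves are fibres. Its intersection with $U$ is an oriented punctured-disc bundle, so the meridian of $C_L$ is central in its fundamental group. Hence, as we continue $[\Phi]$ along the tail of the path, the small circles around $C_L$ all have the same holonomy. By Lemma 1 this holonomy is
$$T^m=I+2\pi i\,mN,\qquad N\neq0,\quad N^2=0 .$$

The developed path has finite length, so it converges to a point $o\in\mathbb B$. By (9), the lengths of the small circles tend to zero. Therefore $T^mo=o$. But point stabilizers in $PU(2,1)$ are compact and contain no nontrivial unipotent element. This contradiction proves completeness.

**Step 4: conclusion.** By the theorem on complete orbifolds, $\Gamma_p$ is discrete and $X_p\cong\Gamma_p\backslash\mathbb B$. The isomorphism is holomorphic in the orbifold charts, and the branching orders are those of Step 1. The volume is finite, so $\Gamma_p$ is a lattice.

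For $p=4,6,\infty$, the space $X_p$ is the complement of a point or of a connected curve in a compact normal surface. It has one end, so $\Gamma_p$ has one cusp. ∎

## 7. Proof of part (b)

We use the trace field method, as in [Pau, DPP2]. For a lattice $\Gamma\subset PU(2,1)$, let $\mathsf k(\Gamma)$ be the field generated by the numbers $\operatorname{tr}\operatorname{Ad}\gamma=|\operatorname{tr}\gamma|^2-1$, computed with unitary representatives. We need three standard facts from [Mo, §4] and [DM, §12].

1. The field $\mathsf k(\Gamma)$ is a commensurability invariant.
2. Suppose $\Gamma$ and its Hermitian form are defined over a CM field with real subfield $\mathsf k(\Gamma)$. If $\Gamma$ is arithmetic, then every embedding that is nontrivial on $\mathsf k(\Gamma)$ takes the form to a definite one.
3. For a Deligne–Mostow lattice, $\mathsf k(\Gamma)=\mathbb Q(\cos(2\pi/d))$ for some integer $d$.

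Let $p\in\{4,5,6,8,12\}$. Put $\xi=u^3=e^{2i\theta}$ and $\mathsf K_p=\mathbb Q(\xi,\sqrt{-7})$. The real subfield of $\mathsf K_p$ is
$$\mathsf k_p=\mathbb Q(\cos2\theta,\ \sqrt7\sin2\theta).$$
After conjugation by $\operatorname{diag}(1,u,u^2)$, the matrices $uR$, $\bar uJ$ and $2\sin\theta\cdot h$ have entries in $\mathsf K_p$. So $\mathsf k(\Gamma_p)\subset\mathsf k_p$.

Conversely, $\operatorname{tr}(RJ^{-1})=-u\bar\tau$, and $\operatorname{tr}A^2=(\operatorname{tr}A)^2-2\,\overline{\operatorname{tr}A}$ for $A\in SU(2,1)$. We find
$$|\operatorname{tr}R|^2=5+4\cos2\theta,\qquad \big|\operatorname{tr}\big((RJ^{-1})^2\big)\big|^2=12+10\cos2\theta+2\sqrt7\sin2\theta .$$
Hence $\mathsf k(\Gamma_p)=\mathsf k_p$.

*Non-arithmeticity.* The automorphism of $\mathsf K_p$ that fixes $\xi$ and negates $\sqrt{-7}$ is nontrivial on $\mathsf k_p$. It fixes the leading $2\times2$ minor of the rescaled form, which is $4\sin^2\theta\,(4\sin^2\theta-2)\le0$. So the conjugate form is not definite, and $\Gamma_p$ is not arithmetic.

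*Pairwise incommensurability.* We have
$$\mathsf k_4=\mathbb Q(\sqrt7),\quad \mathsf k_6=\mathbb Q(\sqrt{21}),\quad \mathsf k_8=\mathbb Q(\sqrt2,\sqrt7),\quad \mathsf k_{12}=\mathbb Q(\sqrt3,\sqrt7),$$
while $\mathsf k_5$ is a quartic field containing $\sqrt5$. These five fields are distinct.

*Deligne–Mostow lattices.* Suppose $\mathsf k_p=\mathbb Q(\cos(2\pi/d))$. Then $\sqrt{-7}\in\mathsf k_p(\xi)\subset\mathbb Q(e^{2\pi i/dp})$, which forces $7\mid d$. So $\mathsf k_p$ contains the cubic field $\mathbb Q(\cos(2\pi/7))$. This is impossible, since $\mathsf k_p$ has degree 2 or 4. ∎

The Couwenberg–Heckman–Looijenga groups of type $G_{24}$ are by definition the projective monodromy groups of the system in §3. Proposition 3 and part (b) therefore also give Theorem 4 of [D], which is (b) for those groups.
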